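\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the $K$-theory of substitution tilings]
{On the stable and unstable $K$-theory of substitution tilings (a short proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves and Ramirez-Solano proved that, for a substitution tiling of the line or the plane, one finite cochain complex with a self-map gives the $K$-theory of the stable $C^*$-algebra $S$, and that its transpose gives the $K$-theory of the unstable $C^*$-algebra $U$. We give a short proof. For $S$ we compare two filtrations of the same algebra. For $U$ we read the complex as the cellular chain complex of a finite approximant of the tiling space. The proof needs neither convex tiles nor the existence of a special homotopy. It also shows that the extension describing $K_0(S)$ in the plane splits.
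\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Aperiodic tilings serve as models of quasicrystals, and the $K$-theory of their $C^*$-algebras supplies the labels in gap labelling \cite{Bel}. A tiling that comes from a substitution has three natural $C^*$-algebras. Gon\c{c}alves and Ramirez-Solano \cite{GR} showed that in dimensions 1 and 2 the same few integer matrices govern the $K$-theory of all three. Our purpose is to give a simpler proof of their result. We first recall the setting.

Let $d\in\{1,2\}$, and let $\Omega$ be the tiling space of a substitution $\omega$ on $\R^d$ with inflation factor $\lambda>1$. We assume finite local complexity (FLC), and that $\omega$ is primitive and injective. By \cite{AP}, $(\Omega,\omega)$ is a mixing Smale space, its tilings have no periods, and they all have the same patches up to translation. We write $S$, $U$, $A$ for the $C^*$-algebras of its stable, unstable and asymptotic equivalence relations.

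Fix $T\in\Omega$ and put $T_n:=\lambda^{-n}\omega^n(T)$ for $n\ge0$, so that $T_{n+1}$ subdivides $T_n$. By a cell we always mean an open cell. For a tiling $P$, the sets of tiles containing a point $x$ or a cell $\sigma$ are denoted by $P(x)$ and $P(\sigma)$.

\begin{defn}[Stable cells]
The \emph{stable cell} $[\sigma]$ of a cell $\sigma$ of $T$ is the translation class of the pair $(\sigma,T(\sigma))$. The \emph{stable complex} is
\[
C_S^\bullet:\qquad 0\longrightarrow\Z^{sV}\xrightarrow{\ \delta^0\ }\Z^{sE}\xrightarrow{\ \delta^1\ }\Z^{sF}\longrightarrow0,
\qquad \delta[\sigma]:=[\delta\sigma].
\]
Its bases are the stable vertices, edges and faces, and $\delta\sigma$ is the cellular coboundary. For $d=1$ there are no faces.
\end{defn}

After rescaling, every $T_n$ has the same stable cells as $T$.

\begin{defn}[Connecting maps]\label{d:collapse}
A \emph{collapse} is a continuous map $h:\R^d\to\R^d$, prescribed on the prototiles and extended to the tiles of $T$ by translation, which maps each closed cell of $T_0$ into itself and is cellular from $T_1$ to $T_0$. It defines $W:C_S^\bullet\to C_S^\bullet$ by
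\[
W[\sigma]:=\sum_{\tau}\deg(h:\tau\to\sigma)\,[\tau],
\]
where $\tau$ runs over the cells of $T_1$ with $\dim\tau=\dim\sigma$.
\end{defn}

The end map $h_1$ of the homotopy assumed in \cite[Section 4]{GR} is a collapse, and for this choice $W$ consists of the matrices $W_V,W_E,W_F$ of that paper. A collapse always exists (Lemma \ref{l:collapse}), and any one may be used below. The stable cohomology and the stable-transpose homology are
\[
H^k_S:=\varinjlim\big(H^k(C_S^\bullet),W\big),\qquad
H_k^{ST}:=\varinjlim\big(H_k(\Hom(C_S^\bullet,\Z)),W^t\big).
\]

\begin{thm}[$K$-theory of $S$]\label{t:S}
We have
\begin{align*}
\text{line:}&& K_0(S)&\cong H^0_S, & K_1(S)&\cong\Z,\\
\text{plane:}&& K_0(S)&\cong \Z\oplus H^0_S, & K_1(S)&\cong H^1_S.
\end{align*}
In both cases $H_S^0$ is torsion free.
\end{thm}

\begin{thm}[$K$-theory of $U$]\label{t:U}
We have $H_k^{ST}\cong\check H^{d-k}(\Omega)$, and
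\begin{align*}
\text{line:}&& K_0(U)&\cong H_0^{ST}, & K_1(U)&\cong\Z,\\
\text{plane:}&& K_0(U)&\cong \Z\oplus H_0^{ST}, & K_1(U)&\cong H_1^{ST}.
\end{align*}
In both cases $H_d^{ST}\cong\Z$ and $H_{d-1}^{ST}$ is torsion free.
\end{thm}

Thus there is no torsion for the line, and for the plane torsion is confined to $K_1(S)$ and $K_0(U)$.

\begin{thm}[$K$-theory of $A$]\label{t:A}
For the line,
\[
K_0(A)\cong\big(K_0(S)\otimes K_0(U)\big)\oplus\Z,\qquad K_1(A)\cong K_0(S)\oplus K_0(U).
\]
For the plane, if $K_*(S)$ or $K_*(U)$ is torsion free, then
\[
K_i(A)\cong\big(K_0(S)\otimes K_i(U)\big)\oplus\big(K_1(S)\otimes K_{i+1}(U)\big),\qquad i\in\Z/2.
\]
\end{thm}

These statements contain Theorems 1.3--1.5 of \cite{GR}. In that paper the homotopy is a hypothesis, the planar case of Theorem \ref{t:U} is stated for convex tiles, and the planar group $K_0(S)$ is an extension of $H^0_S$ by $\Z$ whose splitting is left open.

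The proof has two steps. First, $S$ is Morita equivalent to the closure of an increasing union of algebras $A_n$, and $A_n$ is filtered by the skeleta of $T_n$. The inclusion $A_n\subset A_{n+1}$ does not respect these filtrations. In \cite{GR} it is therefore deformed through $*$-homomorphisms, and the result is evaluated on explicit projections and unitaries. We keep the inclusion and filter $A_n$ a second time, by the skeleta of $T_{n+1}$. Both filtrations compute $K_*(A_n)$, so the two complexes are equivalent. Every map involved can then be read off from the commutative subalgebra $C_0(\R^d)$.

Second, $C_S^\bullet$ with its degrees reversed is the cellular chain complex of a finite complex $\Gamma$ made of dual cells, and $\Omega$ is an inverse limit of copies of $\Gamma$. The equivalence found in the first step identifies the bonding map with a power of $W$. This replaces the passage in \cite{GR} through pattern-equivariant cohomology, pattern-equivariant homology, and Walton's theorem \cite{Wal} computing the latter.

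Section \ref{s:prelim} fixes conventions, and Section \ref{s:dyn} reduces $S$ to the algebras $A_n$. Theorems \ref{t:S}, \ref{t:U} and \ref{t:A} are proved in Sections \ref{s:S}, \ref{s:SU} and \ref{s:A}. Section \ref{s:ex} contains an example.

Several ingredients are taken from earlier work. The algebras $A_n$, their filtration by the skeleta of $T_n$, and the complex $C_S^\bullet$ are due to Gon\c{c}alves \cite{Gon1,Gon2}. Proposition \ref{p:transversal} is proved at greater length in \cite[Section 3]{GR}. The maps $g,r,s$ below, with $gs=\id$ and $W=rs$, occur as combinatorial maps in \cite[Section 5]{GR}. The transposes of $g$ and $r$ come from Walton \cite{Wal}, who proved the transpose of Proposition \ref{p:g} for polytopal tilings by another method. Our observation is that $g$ and $r$ are induced by maps of filtered $C^*$-algebras. The proof of Lemma \ref{l:limit} is the argument of Barge, Diamond, Hunton and Sadun \cite[Theorem 2]{BDHS}, applied to $\Gamma$. For the line, $\Gamma$ is essentially the one-sided collared complex of G\"ahler and Maloney \cite{GM}, and dual tilings were used for $K$-theory computations by G\"ahler, Hunton and Maloney \cite{GHM}. For wider classes of Smale spaces, inductive limit descriptions appear in \cite{DY,DEGY} and spectral sequences in \cite{PY}.

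None of the results in the previous paragraph is assumed. Besides textbook facts on CW complexes, groupoids and $K$-theory, we use the Smale space structure of $\Omega$ \cite{AP}, general Morita equivalences for Smale spaces \cite{Put,PS}, and Connes' Thom isomorphism \cite{Connes}.

\section{\textbf{Preliminaries}}\label{s:prelim}

We use the usual cellular conventions, which also underlie \cite{GR}. Tiles are translates of finitely many prototiles, which are possibly labelled topological closed $d$-balls with a cell structure. These cells make every tiling $P\in\Omega$ a regular CW decomposition of $\R^d$, and the complex $\omega(P)$ subdivides $\lambda P$. Cells are oriented in a translation invariant way, and $d$-cells carry the orientation of $\R^d$. Two tilings \emph{agree} on a set if the same tiles meet it. We write $B_a$ for the open ball of radius $a$ about $0$.

The \emph{star} $\st\sigma$ of a cell $\sigma$ is the union of the cells of the same tiling whose closure contains $\sigma$. It is open, and the tiles meeting it are those containing $\sigma$. Let $\sigma$ be a cell of $T_n$ and $\tau$ a cell of $T_m$, with $m\ge n$. Since $\st\sigma$ is an open union of cells of $T_m$,
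\begin{equation}\label{e:nested}
\tau\subset\st\sigma\quad\Longrightarrow\quad\st\tau\subset\st\sigma.
\end{equation}

Define equivalence relations on $\R^d$ by
\[
R_n:=\{(x,y)\mid T_n(x)-x=T_n(y)-y\}.
\]
The patch $T_n(x)$ determines $T_{n+1}(x)$, so $R_n\subset R_{n+1}$.

\begin{lem}\label{l:star}
Let $m\ge n$, let $(x,x+u)\in R_n$, and let $\tau$ be the cell of $T_m$ containing $x$. Then $\tau+u$ is a cell of $T_m$ with star $\st\tau+u$, and $(y,y+u)\in R_n$ for all $y\in\st\tau$.
\end{lem}

\begin{proof}
The first claim holds because $T_m(x+u)=T_m(x)+u$. By \eqref{e:nested} it suffices to prove the second for $m=n$. In that case $T_n(y)$ consists of the tiles of $T_n(x)$ that contain $y$, and $T_n(y+u)$ consists of the tiles of $T_n(x)+u$ that contain $y+u$.
\end{proof}

In the situation of the lemma we write $\tau\sim_n\tau+u$.

Let $C_c(T_m)$ be the complex of finitely supported cellular cochains of $T_m$, with the cells as basis. For $m\ge n$, let $C(m,n)$ be its quotient obtained by identifying $\sim_n$-equivalent cells. The coboundary descends by Lemma \ref{l:star}, and the groups are free of finite rank by FLC. We have $C(n,n)=C_S^\bullet$ for every $n$.

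Let $\eps$ denote the sum of the coefficients of a $d$-cochain. It induces the orientation isomorphism $H^d(C_c(T_m))=H^d_c(\R^d)\to\Z$. This isomorphism factors through the surjection of $H^d_c(\R^d)$ onto $H^d(C(m,n))$. Hence
\begin{equation}\label{e:top}
H^d_c(\R^d)\xrightarrow{\ \cong\ }H^d(C(m,n))\xrightarrow[\ \eps\ ]{\ \cong\ }\Z.
\end{equation}

\begin{lem}\label{l:collapse}
A collapse exists.
\end{lem}

\begin{proof}
Map each closed edge of $T_0$ monotonically onto itself, fixing its ends and shrinking all but one of its $T_1$-edges to points. Make this choice once for each translation class of subdivided edges. If $d=2$, extend over each subdivided prototile $p$ as follows. Send the interior vertices to vertices of $p$, and the interior edges to paths in the connected set $\partial p$. Then extend over the small tiles, using that $p$ is contractible.
\end{proof}

\section{\textbf{Dynamics}}\label{s:dyn}

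We recall two facts from \cite{AP}. The unstable class of $T$ is its translation orbit, which $x\mapsto T-x$ identifies with $\R^d$ (the class carries its inductive limit topology), and $U\cong C(\Omega)\rtimes\R^d$. The stable relation $R_s$ is the inductive limit of the increasing subspaces $G_n=(\omega\times\omega)^{-n}(G_0)$ of $\Omega\times\Omega$, where the local stable relation $G_0$ satisfies, for some $c>0$,
\begin{equation}\label{e:G0}
P,Q\text{ agree on }B_c\quad\Longrightarrow\quad(P,Q)\in G_0\quad\Longrightarrow\quad P(0)=Q(0).
\end{equation}

For any mixing Smale space, $R_s$ is amenable, and it is equivalent in the sense of \cite{MRW} to its restriction to an unstable class \cite[Theorems 3.7 and 4.2]{PS}. The restriction is a second countable \'etale groupoid. A sequence converges in it exactly when it converges in $R_s$ and both coordinates converge in the unstable class.

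Let $\Lambda\subset\R^d$ be the countable group generated by the vectors that carry a tile of some $T_n$ to another tile of $T_n$. Give $\Lambda$ the discrete topology. By Lemma \ref{l:star}, the map $(x,x+u)\mapsto(x,u)$ identifies each $R_n$, and also $R':=\bigcup_nR_n$, with an open subgroupoid of the transformation groupoid $\R^d\rtimes\Lambda$. These groupoids are therefore \'etale and amenable \cite{ADR}. Putting $A_n:=C^*(R_n)$ and $S':=C^*(R')$, we get
\begin{equation}\label{e:tower}
C_0(\R^d)\subset A_0\subset A_1\subset\cdots\subset S'=\overline{\textstyle\bigcup_nA_n}\subset C_0(\R^d)\rtimes\Lambda.
\end{equation}

\begin{pro}\label{p:transversal}
$S$ is Morita equivalent to $S'$.
\end{pro}

\begin{proof}
By \cite[Theorem 2.8]{MRW}, it suffices to show that $\phi(x,y):=(T-x,T-y)$ is a homeomorphism of $R'$ onto the restriction of $R_s$ to the orbit of $T$. Note that $\omega^n(T-x)=\lambda^n(T_n-x)$.

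Let $(x,x+u)\in R_n$. By Lemma \ref{l:star} there is $a>0$ such that $T_n-y$ and $T_n-y-u$ agree on $B_a$ for all $y$ near $x$. Take $m\ge n$ with $\lambda^ma\ge c$. By \eqref{e:G0}, $\phi(y,y+u)$ lies in the single space $G_m$ for all such $y$, and it depends continuously on $y$. So $\phi$ is well defined and continuous.

Conversely, $\phi(x,y)\in G_n$ implies $(x,y)\in R_n$ by \eqref{e:G0}, so $\phi$ is bijective. Suppose that $\phi(x_j,x_j+u_j)\to\phi(x,x+u)$. Then $x_j\to x$ and $u_j\to u$. A convergent sequence in an inductive limit of increasing Hausdorff spaces lies in one of them, so all $(x_j,x_j+u_j)$ lie in one $R_n$. Each $u_j$ then carries a tile of $T_n$ to another one inside a fixed bounded region. There are only finitely many such vectors, so $u_j=u$ eventually. This is convergence in $R'$.
\end{proof}

\section{\textbf{Stable $C^*$-algebra $S$}}\label{s:S}

\subsection{Filtered algebras}
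By a \emph{filtered algebra} we mean a $C^*$-algebra $B$ with ideals $B=I^0\supset I^1\supset I^2\supset I^3=0$ such that $K_{k+1}(I^k/I^{k+1})=0$ for all $k$. Indices of $K$-groups are taken mod 2. Put $C^k:=K_k(I^k/I^{k+1})$, and let $\delta^k:C^k\to C^{k+1}$ be the boundary map of the ideal $I^{k+1}/I^{k+2}$ in $I^k/I^{k+2}$. A $*$-homomorphism is \emph{filtered} if it maps the $k$-th ideal into the $k$-th ideal for all $k$. The next lemma is the three-step case of the spectral sequence of a filtration.

\begin{lem}\label{l:filtered}
$C^\bullet$ is a complex. There are an isomorphism and an exact sequence
\[
K_1(B)\cong H^1(C^\bullet),\qquad 0\to H^2(C^\bullet)\to K_0(B)\to H^0(C^\bullet)\to0,
\]
both natural for filtered $*$-homomorphisms.
\end{lem}

\begin{proof}
The six-term sequence of $I^1/I^2\subset B/I^2$ gives $K_0(B/I^2)=\ker\delta^0$ and $K_1(B/I^2)=\coker\delta^0$. The six-term sequence of $I^2\subset B$ then reads
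\[
0\to K_1(B)\to\coker\delta^0\to C^2\to K_0(B)\to\ker\delta^0\to0.
\]
By naturality of boundary maps, $\coker\delta^0\to C^2$ is induced by $\delta^1$.
\end{proof}

Let $X_m^k$ be the $k$-skeleton of $T_m$, with $X_m^{-1}=\emptyset$. The ideals $C_0(\R^d\setminus X_m^{k-1})$ make $C_0(\R^d)$ a filtered algebra. Its complex is $C_c(T_m)$, naturally for proper cellular maps; this is the classical description of the first page of the Atiyah--Hirzebruch spectral sequence \cite{AH}.

For \emph{every} $m\ge n$ the skeleta of $T_m$ are $R_n$-invariant, by Lemma \ref{l:star}. Write $(A_n,T_m)$ for the algebra $A_n$ together with the ideals $I^k:=C^*(R_n|_{\R^d\setminus X_m^{k-1}})$.

\begin{lem}\label{l:complex}
$(A_n,T_m)$ is a filtered algebra with complex $C(m,n)$. The inclusion $C_0(\R^d)\subset A_n$ induces the quotient map $C_c(T_m)\to C(m,n)$.
\end{lem}

\begin{proof}
The quotient $I^k/I^{k+1}$ is the algebra of the restriction of $R_n$ to the disjoint union of the $k$-cells of $T_m$. By Lemma \ref{l:star}, this restriction identifies $\sim_n$-equivalent cells by translation and does nothing else. Hence
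\[
I^k/I^{k+1}\cong\bigoplus_{[\tau]}C_0(\tau)\otimes\mathcal K(\ell^2[\tau]),\qquad\tau\cong\R^k,
\]
where $[\tau]$ runs over the $\sim_n$-classes of $k$-cells. So $K_{k+1}$ vanishes and $K_k$ is free on these classes. The inclusion of $C_0(\R^d)$ is filtered, and on subquotients it embeds $C_0(\tau)$ as the corner $C_0(\tau)\otimes e_{\tau\tau}$. It therefore induces $\tau\mapsto[\tau]$. This is a surjective cochain map, so it determines the differential.
\end{proof}

\subsection{Connecting maps}
For $m\ge n$ we have $X_n^k\subset X_m^k$. Hence the identity and the inclusion
\[
(A_n,T_n)\xleftarrow{\ \id\ }(A_n,T_m)\hookrightarrow(A_m,T_m)
\]
are filtered, and they induce cochain maps
\begin{equation}\label{e:zigzag}
C(n,n)\xleftarrow{\ g\ }C(m,n)\xrightarrow{\ r\ }C(m,m).
\end{equation}
By Lemma \ref{l:complex}, both are computed on $C_0(\R^d)$. Thus $r$ is the quotient map, and $g$ descends from the transpose of subdivision, $g:C_c(T_m)\to C_c(T_n)$. Explicitly, if $\tau$ lies in a cell $\sigma$ of $T_n$ of the same dimension, then $g\tau=\pm\sigma$ according to the orientations. Otherwise $g\tau=0$. In particular $\eps g=\eps$.

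\begin{pro}\label{p:g}
$g:C(m,n)\to C(n,n)$ is a chain homotopy equivalence.
\end{pro}

\begin{proof}
Apply Lemma \ref{l:filtered} to the identity of $A_n$. It shows at once that $H^1(g)$ is bijective. The map $H^2(g)$ is bijective by \eqref{e:top} if $d=2$, and trivially if $d=1$. So $H^0(g)$ is bijective by the five lemma. A quasi-isomorphism between bounded complexes of free abelian groups is a homotopy equivalence.
\end{proof}

We shall meet inverses of $g$ twice, and we isolate what they have in common.

\begin{defn}[Local section]
A \emph{local section} from $T_n$ to $T_m$, $m\ge n$, is a cochain map $s:C_c(T_n)\to C_c(T_m)$ such that
\begin{enumerate}
\item[(a)] $s\sigma$ is a combination of cells contained in $\st\sigma$,
\item[(b)] $s(\sigma+u)$ is the translate of $s\sigma$ by $u$ whenever $\sigma\sim_n\sigma+u$,
\item[(c)] $\eps s=\eps$ in degree $d$.
\end{enumerate}
\end{defn}

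By (a), (b) and Lemma \ref{l:star}, a local section descends to a map $s:C(n,n)\to C(m,n)$. We put $\bar s:=rs:C_S^\bullet\to C_S^\bullet$, that is, $\bar s[\sigma]=[s\sigma]$.

\begin{lem}\label{l:section}
Let $m\ge n$.
\begin{enumerate}
\item Every local section satisfies $gs=\id$.
\item There is a local section from $T_n$ to $T_m$ with $\bar s=W^{m-n}$.
\item For every local section from $T_n$ to $T_m$, the map $\bar s$ is chain homotopic to $W^{m-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We work in $C_c(T_n)$. The only cell of $T_n$ in $\st\sigma$ of dimension $\dim\sigma$ is $\sigma$. So (a) gives $gs\sigma=a_\sigma\sigma$ with $a_\sigma\in\Z$. For $d$-cells, $a_\sigma=1$ by (c). For the other cells, downward induction on the dimension gives $a_\sigma\delta\sigma=gs\,\delta\sigma=\delta\sigma$, and $\delta\sigma\ne0$.

(2) The collapse is prescribed on prototiles, so after rescaling it gives a cellular map $h$ from $T_{n+1}$ to $T_n$ for every $n$. This map moves points a bounded distance, so it is properly homotopic to the identity. Hence $s:=h^*$ is defined on $C_c(T_n)$ and satisfies (c). Property (b) holds because $h$ commutes with translations between tiles. For (a), let $\tau$ occur in $h^*\sigma$, and let $\rho$ be the cell of $T_n$ containing $\tau$. Then $h(\tau)\subset\overline\rho$ meets $\sigma$, so $\rho\subset\st\sigma$. By definition, $\bar s=W$. Finally, a composite of local sections is a local section, by \eqref{e:nested} and Lemma \ref{l:star}.

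(3) By (1) and Proposition \ref{p:g}, every local section is a homotopy inverse of $g$. Any two are therefore homotopic as maps $C(n,n)\to C(m,n)$. Now use (2).
\end{proof}

\subsection{Stable cohomology and $K$-theory}
Connes' Thom isomorphism \cite{Connes}, applied $d$ times, states that
\begin{equation}\label{e:Connes}
K_i(B\rtimes\R^d)\cong K_{i+d}(B)
\end{equation}
for every continuous action of $\R^d$ on a $C^*$-algebra $B$, naturally for equivariant $*$-homomorphisms. In this section it is needed only for the splitting.

\begin{proof}[Proof of Theorem \ref{t:S}]
Lemmas \ref{l:filtered} and \ref{l:complex}, applied to $(A_n,T_n)$, give
\[
K_1(A_n)\cong H^1(C_S^\bullet),\qquad 0\to H^2(C_S^\bullet)\to K_0(A_n)\to H^0(C_S^\bullet)\to0.
\]
By naturality along \eqref{e:zigzag} and by Lemma \ref{l:section}(1),(2), the inclusion $A_n\subset A_{n+1}$ acts on the cohomology groups here as
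\[
H^k(r)H^k(g)^{-1}=H^k(rs)=H^k(W).
\]
We have $K_*(S)\cong\varinjlim K_*(A_n)$ by Proposition \ref{p:transversal}, and direct limits are exact. Hence
\begin{equation}\label{e:ext}
K_1(S)\cong H^1_S,\qquad 0\to H^2_S\to K_0(S)\to H^0_S\to0.
\end{equation}
Since $\eps W=\eps$, \eqref{e:top} gives $H^d_S\cong\Z$. For $d=1$ we have $H_S^2=0$. The group $H^0_S$ is a direct limit of copies of the free group $\ker\delta^0$, so it is torsion free.

It remains to split \eqref{e:ext} for $d=2$. By \eqref{e:top} and naturality, its first map is the map $K_0(C_0(\R^2))\to K_0(S')$ induced by inclusion. By \eqref{e:tower}, it suffices to find a left inverse of
\[
j:K_0(C_0(\R^2))\to K_0(C_0(\R^2)\rtimes\Lambda).
\]
The Fourier transform identifies the inclusion $C_0(\R^2)\subset C_0(\R^2)\rtimes\Lambda$ with the inclusion $\C\rtimes\R^2\subset C^*(\Lambda)\rtimes\R^2$, where $\xi\in\R^2$ multiplies the unitary of $u\in\Lambda$ by $e^{i\xi\cdot u}$. By \eqref{e:Connes}, $j$ is thus the map $K_0(\C)\to K_0(C^*(\Lambda))$ given by the unit. The trivial character of $\Lambda$ provides a left inverse.
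\end{proof}

\section{\textbf{Stable-Unstable relationship}}\label{s:SU}

\subsection{The dual complex}
We use the classical dual cell decomposition \cite[\S\S64--65]{Mun}. Choose a midpoint in each edge, in a translation invariant way. If $d=2$, identify each prototile with a disk, and join its centre to the midpoints of its edges by radii. Every $P\in\Omega$ then has a dual CW decomposition $P^*$, with one $(d-k)$-cell $\sigma^*$ for each $k$-cell $\sigma$:
\begin{itemize}
\item For $d=1$, the dual of an edge is its midpoint. The dual of a vertex is the interval between the two neighbouring midpoints, oriented leftwards.
\item For $d=2$, the dual of a face is its centre. The dual of an edge $e$ is the arc formed by the two radii to its midpoint, oriented from the right of $e$ to its left. The dual of a vertex is the open disk around it bounded by such arcs, oriented clockwise.
\end{itemize}
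With these orientations,
\begin{equation}\label{e:dual}
\partial(\sigma^*)=(\delta\sigma)^*,\qquad
\overline{\sigma^*}=\bigcup_{\rho\subset\st\sigma}\rho^*\ \subset\ \st\sigma.
\end{equation}

\begin{defn}[Dual complex]
Let $\Gamma$ be the quotient of $(\R^d,T^*)$ in which $\sigma^*$ is identified with $(\sigma+u)^*$ by translation whenever $\sigma\sim_0\sigma+u$.
\end{defn}

By \eqref{e:dual} and Lemma \ref{l:star}, such a translation also identifies the boundaries, cell by cell. So $\Gamma$ is a finite connected CW complex of dimension $d$, and its cellular chain complex is
\begin{equation}\label{e:chains}
C_j(\Gamma)=C_S^{d-j}.
\end{equation}

All tilings $P\in\Omega$ have the same stable cells, so each comes with a cellular quotient map $\pi_P:(\R^d,P^*)\to\Gamma$. Define $\pi:\Omega\to\Gamma$ by $\pi(P):=\pi_P(0)$, so that $\pi(P-x)=\pi_P(x)$.

There are finitely many stable cells, and $\overline{\sigma^*}$ is a compact subset of the open set $\st\sigma$. So we can choose $a>0$ such that $\overline{\sigma^*}+B_a\subset\st\sigma$ for all $\sigma$. Choose $b$ larger than the diameter of every patch $P(\sigma)$, and $N\ge1$ with $\lambda^Na\ge b$. The point $\pi(P)$ records exactly the pair $(\sigma,P(\sigma))$ for which $0\in\sigma^*$. Therefore
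\begin{equation}\label{e:sandwich}
P,Q\text{ agree on }B_b\quad\Longrightarrow\quad\pi(P)=\pi(Q)\quad\Longrightarrow\quad P,Q\text{ agree on }B_a.
\end{equation}

\begin{lem}\label{l:limit}
There is a continuous map $\gamma:\Gamma\to\Gamma$ with $\gamma\pi=\pi\omega^N$, and $\Omega\cong\varprojlim(\Gamma,\gamma)$.
\end{lem}

\begin{proof}
A tiling near $P$ agrees on $B_b$ with $P-x$ for some small $x$, so its image under $\pi$ is $\pi_P(x)$. Hence $\pi$ is a continuous surjection of compact Hausdorff spaces, and so a quotient map. If $\pi(P)=\pi(Q)$, then $\omega^N(P)$ and $\omega^N(Q)$ agree on $B_{\lambda^Na}\supset B_b$, so they have the same image by \eqref{e:sandwich}. This defines $\gamma$.

The map $P\mapsto(\pi(\omega^{-jN}P))_{j\ge0}$ into the inverse limit is continuous. It is injective, because its $j$-th coordinate determines $P$ on $B_{\lambda^{jN}a}$. It has dense image, because each coordinate is onto. By compactness it is a homeomorphism.
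\end{proof}

\subsection{Stable-transpose homology and $K$-theory}

\begin{pro}\label{p:gamma}
The map $\gamma$ is homotopic to a cellular map whose chain map, under \eqref{e:chains}, is chain homotopic to $W^N$.
\end{pro}

\begin{proof}
Put $T_N^*:=\lambda^{-N}(\omega^NT)^*$, and let $\pi_N:(\R^d,T_N^*)\to\Gamma$ be the cellular quotient map $\pi_N(x):=\pi_{\omega^NT}(\lambda^Nx)$. Then $\gamma\pi_T=\pi_N$, so $\gamma$ is covered by the identity map from $(\R^d,T^*)$ to $(\R^d,T_N^*)$. We show that a cellular approximation of this identity map gives a local section.

For a cell $\sigma$ of $T$, let $L(\sigma)$ be the smallest subcomplex of $T_N^*$ containing $\overline{\sigma^*}$. Then for cells $\tau$ of $T_N$,
\begin{equation}\label{e:L}
\tau^*\subset L(\sigma)\quad\Longrightarrow\quad\tau\subset\st\sigma.
\end{equation}
Indeed, $\tau^*$ lies in the closure of a cell $\rho^*$ of $T_N^*$ that meets $\overline{\sigma^*}$. By \eqref{e:dual}, $\st\rho$ contains both $\tau$ and $\rho^*$, and its diameter is less than $\lambda^{-N}b\le a$.

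If $\sigma\sim_0\sigma+u$, then \eqref{e:L} and Lemma \ref{l:star} give $\tau\sim_0\tau+u$, and hence $\tau\sim_N\tau+u$, for every $\tau^*\subset L(\sigma)$. So $L(\sigma)+u$ is a subcomplex of $T_N^*$, by symmetry it equals $L(\sigma+u)$, and
\begin{equation}\label{e:piN}
\pi_N(x+u)=\pi_N(x)\qquad\text{for }x\in L(\sigma).
\end{equation}

There is a homotopy $F_t:\R^d\to\R^d$ from the identity to a cellular map $F_1:T^*\to T_N^*$ such that, for $x\in\overline{\sigma^*}$ and $\sigma\sim_0\sigma+u$,
\begin{equation}\label{e:F}
F_t(x)\in L(\sigma),\qquad F_t(x+u)=F_t(x)+u.
\end{equation}
We construct it by induction on $\dim\sigma^*$. Take one $\sigma$ from each class. On the boundary of $\sigma^*$ the homotopy is already defined, with values in $L(\sigma)$. Homotopy extension and cellular approximation, with target $L(\sigma)$, extend it over $\overline{\sigma^*}$. Translate the result to the other cells of the class. The translates match the homotopy already given on their boundaries, by Lemma \ref{l:star} and \eqref{e:F} in lower dimensions.

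By \eqref{e:piN} and \eqref{e:F}, $\pi_NF_t$ descends along $\pi_T$ to a homotopy from $\gamma$ to a cellular map $\gamma'$. By \eqref{e:dual}, the chain map of $F_1$ is a cochain map $s:C_c(T_0)\to C_c(T_N)$. It satisfies (a) and (b) by \eqref{e:L} and \eqref{e:F}. It satisfies (c) because $F_1$ sends vertices to vertices. So $s$ is a local section, and the chain map of $\gamma'$ is $\bar s$. Lemma \ref{l:section}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:U}]
By \eqref{e:chains} and Proposition \ref{p:gamma}, $H^j(\Gamma)=H_{d-j}(\Hom(C_S^\bullet,\Z))$, and $\gamma^*$ acts on this group as $(W^t)^N$. Replacing a map by a power does not change its direct limit. So Lemma \ref{l:limit} gives
\[
\check H^j(\Omega)\cong\varinjlim(H^j(\Gamma),\gamma^*)\cong H^{ST}_{d-j}.
\]
Since $\Gamma$ is connected, $H_d^{ST}\cong\Z$. Since $H^1(\Gamma)=\Hom(H_1(\Gamma),\Z)$ is torsion free, so is $H^{ST}_{d-1}$.

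For a finite connected CW complex of dimension at most 2, the rank and the first Chern class give a natural isomorphism $K^0\cong\Z\oplus H^2$, and the determinant gives a natural isomorphism $K^1\cong H^1$. By continuity of $K$-theory,
\[
K^0(\Omega)\cong\Z\oplus H^{ST}_{d-2},\qquad K^1(\Omega)\cong H^{ST}_{d-1},
\]
where $H_{-1}^{ST}=0$. Finally, $K_i(U)\cong K^{i+d}(\Omega)$ by \eqref{e:Connes}.
\end{proof}

\begin{rem}
Proposition \ref{p:gamma} also gives $H^k_S\cong\varinjlim(H_{d-k}(\Gamma),\gamma_*)$. So $S$ is described by the homology, and $U$ by the cohomology, of the same self-map of a finite complex. If $H^1(C_S^\bullet)$ is torsion free, which is automatic for $d=1$, then all the groups $H^k(C_S^\bullet)$ are free. The universal coefficient theorem then exhibits $H_S^k$ and $H_k^{ST}$ as the direct limits of one matrix and of its transpose, as in \cite[Section 5]{GR}.
\end{rem}

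\section{\textbf{Asymptotic $C^*$-algebra $A$}}\label{s:A}

As in \cite{GR}, the last theorem follows from the K\"unneth formula.

\begin{proof}[Proof of Theorem \ref{t:A}]
The algebra $U\cong C(\Omega)\rtimes\R^d$ is nuclear and lies in the bootstrap class, which contains the separable commutative algebras and is closed under crossed products by $\R$ \cite[Section 22.3]{Bla}. By \cite[Theorem 3.1]{Put}, $A$ is Morita equivalent to $S\otimes U$. The K\"unneth theorem \cite[Theorem 23.1.3]{Bla} therefore gives a graded isomorphism $K_*(A)\cong K_*(S)\otimes K_*(U)$ whenever one of the two factors is torsion free. This is the planar statement. For the line, Theorems \ref{t:S} and \ref{t:U} show that there is no torsion and that $K_1(S)\cong K_1(U)\cong\Z$.
\end{proof}

\section{\textbf{Example}}\label{s:ex}

\begin{exam}[Fibonacci tiling]
Let $\omega(a)=ab$ and $\omega(b)=a$. The stable edges are $a,b$, and the stable vertices are $a.a$, $a.b$, $b.a$. So $\Gamma$ is a graph with two vertices, one loop, and two edges joining the vertices. The group $H_1(\Gamma)=\ker\delta^0$ has the basis $\alpha=a.a$, $\beta=a.b+b.a$. Take the collapse that stretches the first small tile over each tile. Then
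\[
W(a.a)=W(a.b)=a.b+b.a,\qquad W(b.a)=a.a.
\]
Thus $W\alpha=\beta$ and $W\beta=\alpha+\beta$, so $W$ is invertible on $\ker\delta^0$. We obtain $K_0(S)\cong K_0(U)\cong\Z^2$, $K_0(A)\cong\Z^5$ and $K_1(A)\cong\Z^4$, in agreement with \cite[Section 7]{GR}.
\end{exam}

\end{document}
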